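\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\TQ}{TQ}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Rigidity of topological Andr\'e--Quillen homology\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove analogues for commutative ring spectra, in positive and mixed characteristic, of Quillen's two conjectures on the cotangent complex. The mod $p$ topological Andr\'e--Quillen homology of a map $R\to S$ is either zero or nonzero in arbitrarily high degrees, provided each of $R$ and $S$ satisfies one of five finiteness conditions. These cover the sphere, all ordinary rings, and all connective ring spectra which are truncated, have Noetherian coefficients, or have finitely presented cohomology. For several classes of maps, including all maps of finite Tor-amplitude, the homology is either zero or has dimension tending to infinity with the degree. It follows that no nonzero connective commutative ring spectrum with finitely many commutative cells has Noetherian coefficients.

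The main ingredient is a nilpotence theorem for Dyer--Lashof operations on iterated bar constructions.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebra over an operad in spectra has two basic invariants: its homotopy groups, and its topological Quillen homology, which counts the cells needed to build it. Pereira's cofibrancy theorem for relative composition products \cite{Pe} gives homotopical control of the constructions relating the two. Kuhn and Pereira \cite{KP} used it to study the filtration of an algebra whose layers are built from its homology. Harper and Hess \cite{HH} showed that, under connectivity hypotheses, degreewise finiteness passes from homology to homotopy.

These results leave open whether homotopy and homology can both be small \emph{in total}. For spaces this question was answered by Serre \cite{Se}. For ordinary commutative rings it is the subject of two conjectures of Quillen \cite[5.6, 5.7]{Qu}, concerning a finite type map of Noetherian rings whose Andr\'e--Quillen homology vanishes in all large degrees. The first predicts vanishing above degree $2$. The second predicts vanishing above degree $1$ if the map also has finite flat dimension.

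The goal of this paper is to answer the question for commutative ring spectra at points of positive characteristic. The answer is more rigid than in algebra, since there are no exceptional degrees at all.

\subsection{Main results}

Commutative ring spectra are $E_\infty$-rings, and ordinary rings are identified with their Eilenberg--MacLane spectra. Throughout, $\ell$ is a field of characteristic $p>0$. Given maps of commutative ring spectra $R\to S\to\ell$, we write $L_{S/R}$ for the topological cotangent complex \cite{Ba} and set
\[\TAQ_n(S/R;\ell)=\pi_n(L_{S/R}\otimes_S\ell).\]
A graded group, or a spectrum, is \emph{bounded above} if it, or its homotopy, vanishes in all large degrees.

\begin{theorem}\label{MAIN}
Let $R\to S\to\ell$ be maps of commutative ring spectra. Suppose that each of $R$ and $S$ lies in one of the following classes, not necessarily the same one:
\begin{enumerate}
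\item[(i)] connective rings which are bounded above;
\item[(ii)] connective rings whose graded ring of homotopy groups is Noetherian;
\item[(iii)] connective rings whose mod $p$ cohomology is finitely presented over the Steenrod algebra;
\item[(iv)] commutative $\Z$-algebras which are bounded above;
\item[(v)] rings whose mod $p$ homology is bounded above.
\end{enumerate}
If $\TAQ_n(S/R;\ell)=0$ for all large $n$, then $\TAQ_n(S/R;\ell)=0$ for all $n$.
\end{theorem}

Class (ii) contains $ko$, $ku$ and $\THH(\F_p)$. Class (iii) is the finiteness condition of Mahowald and Rezk \cite{MR}, and contains $ko$ and $tmf$. Class (iv) contains all ordinary rings, all cochain algebras, and the derived global sections of any scheme. Class (v) contains the sphere $\Sph$. Some hypothesis is needed on both rings, as one sees from the unit and the augmentation of a free $\ell$-algebra on one generator.

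Theorem \ref{MAIN} is the analogue of Quillen's first conjecture. The next result contains the analogue of the second, as case (a), and has a much stronger conclusion.

\begin{theorem}\label{GROWTH}
Let $R\to S\to\ell$ be maps of commutative ring spectra, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $S\otimes_R\ell$ is bounded above;
\item[(b)] $R\to S$ is a map of commutative $\Z$-algebras which are bounded above;
\item[(c)] $R$ and $S$ are both in class (iii).
\end{enumerate}
Then either $\TAQ_*(S/R;\ell)=0$, or
\[\lim_{n\to\infty}\dim_\ell\TAQ_n(S/R;\ell)=\infty.\]
In particular, vanishing in infinitely many positive degrees forces vanishing in all degrees.
\end{theorem}

The closest results in the literature concern the algebraic cotangent complex. Quillen's second conjecture was proved by Avramov \cite{Av}, and by Turner \cite{Tu1} in positive characteristic. Stronger rigidity theorems, all assuming finite flat dimension, are due to Halperin \cite{Ha} and to Briggs and Iyengar \cite{BI}. Turner \cite{Tu2} proved the first conjecture for Cohen--Macaulay rings of characteristic $2$, and Sch\"urg \cite{Sc} has recently proved it in positive characteristic, together with a local form in mixed characteristic.

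Those results do not apply to the topological theory. Rings such as $\Sph$ and $ko$ have no algebraic cotangent complex, and for ordinary rings the two theories behave very differently. For example, $\TAQ_*(\F_p[x]/\F_p;\F_p)$ is the mod $p$ homology of the spectrum $\Z$, by \cite[Thm.~5]{BM}. Note also that Theorem \ref{GROWTH} has no Noetherian or finite type hypothesis in cases (a) and (b), and no flatness hypothesis in cases (b) and (c).

Both theorems rest on a nilpotence phenomenon. For an augmented commutative $\ell$-algebra $F$, write $BF=\ell\otimes_F\ell$. Thus $B^j(S\otimes_R\ell)$ is the $j$-th higher Hochschild homology of $S$ over $R$ with coefficients in $\ell$.

\begin{theorem}\label{NILP}
Under the hypotheses of Theorem \ref{MAIN}, for all large $j$, every homogeneous element of positive degree in $\pi_*B^j(S\otimes_R\ell)$ is nilpotent. Under the hypotheses of Theorem \ref{GROWTH} this holds for all $j\geq0$.
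\end{theorem}

The restriction on $j$ is necessary. For $\Sph\to\F_p$ the statement fails at $j=0$, where one has the dual Steenrod algebra, and at $j=1$, where one has $\THH(\F_p)$.

The plan of playing nilpotence of operations against a map to a free algebra on a top homology class is due to Turner \cite{Tu2}, for simplicial algebras. What drives the proof here is that Dyer--Lashof operations are defined on spectra, before passing to homotopy groups, as observed by Glasman and Lawson \cite{GL}. They therefore preserve skeletal filtrations, and we show that their nilpotence survives the formation of pushouts. This gives a two-out-of-three property which lets us treat $R$ and $S$ separately.

\subsection{Consequences}

A map of connective commutative ring spectra is \emph{\'etale} if it is flat and induces an \'etale map on $\pi_0$. We call $R\to S$ \emph{finitely presented} if $L_{S/R}$ is a perfect $S$-module and $\pi_0S$ is a finitely presented $\pi_0R$-algebra. This holds if $S$ is obtained from $R$ by attaching finitely many commutative cells of nonnegative dimension.

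\begin{theorem}\label{ETALE}
Let $R\to S$ be a finitely presented map of connective commutative ring spectra, and let $\mathfrak q$ be a prime of $\pi_0S$ whose residue field $\ell$ has positive characteristic. Under the hypotheses of Theorem \ref{MAIN} or of Theorem \ref{GROWTH}, there is an $f\in\pi_0S\setminus\mathfrak q$ such that $S[1/f]$ is \'etale over $R$.
\end{theorem}

For instance, a finitely presented connective $R$-algebra which is also perfect as an $R$-module is \'etale at all its points of positive characteristic. The map $\mathbb Q\to\mathbb Q[x]/(x^2)$ shows that this fails in characteristic zero.

\begin{theorem}\label{SERRE}
Let $A$ be a nonzero connective commutative ring spectrum which is finitely presented over $\Sph$. Then $\pi_*A$ is nonzero in infinitely many degrees and is not a Noetherian ring. Further, if $p$ is not invertible in $\pi_0A$, then $H^*(A;\F_p)$ is not finitely presented over the Steenrod algebra.
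\end{theorem}

\begin{remark}
Theorem \ref{SERRE} is false for $E_2$-rings. By the theorem of Hopkins and Mahowald (see \cite{MNN}), $\F_p$ is obtained from $\Sph$ by attaching a single $E_2$-cell.
\end{remark}

\subsection{Directions for future work}

We do not know whether the conclusion of Theorem \ref{GROWTH} holds in the full generality of Theorem \ref{MAIN}, and we obtain no rate of growth. The example of $\F_p[x]$ suggests that the growth should be at least that of the Steenrod algebra.

It would also be interesting to treat $E_n$-algebras over a field for finite $n\geq 2$. Our proof does not apply to them, since it uses Dyer--Lashof operations of arbitrarily large excess and arbitrarily many bar constructions.

\subsection{Outline of the paper}

Section \ref{BASIC} fixes notation and recalls the facts we need about homology and operations. Section \ref{NILSEC} proves the nilpotence results. Section \ref{HOMSEC} converts nilpotence into the existence of homology classes. Section \ref{PROOFS} deduces the theorems above.

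\section{Basic definitions and notation}\label{BASIC}

We work in the $\infty$-categories of \cite{HA}, so that all limits, colimits and tensor products are derived. We write $M[n]$ for the $n$-fold suspension of a module. The $w$-th extended power of an $R$-module is $D_w^R(M)=(M^{\otimes_Rw})_{h\Sigma_w}$, and we omit $R$ when it is $\ell$.

\subsection{Augmented algebras and their homology}

An \emph{algebra} will mean an augmented commutative $\ell$-algebra $F$, not necessarily connective. Its augmentation ideal is $\bar F$. The free algebra on an $\ell$-module $V$ is $\PP(V)=\bigoplus_{w\geq0}D_w(V)$.

The category of algebras is pointed. Its coproduct is $\otimes_\ell$, and its sifted colimits are computed on underlying spectra. The cofiber of $F'\to F$ is
\begin{equation}\label{COFIB}
F\otimes_{F'}\ell\simeq\bigl|[s]\mapsto F\otimes_\ell (F')^{\otimes_\ell s}\bigr|,
\end{equation}
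and the suspension of $F$ is $BF$.

The functor $\TQ(F)=L_{F/\ell}\otimes_F\ell$ is left adjoint to the trivial square-zero extension functor $V\mapsto\ell\oplus V$. Hence $\TQ(\PP(V))\simeq V$ and $\TQ(BF)\simeq\TQ(F)[1]$. The unit of the adjunction gives the Hurewicz map $h\colon\bar F\to\TQ(F)$. We write $\TQ_n$ for $\pi_n\TQ$.

For $R\to S\to\ell$ we set $F(S/R)=S\otimes_R\ell$. Base change for the cotangent complex gives
\begin{equation}\label{BC}
\TQ_n(F(S/R))\cong\TAQ_n(S/R;\ell).
\end{equation}
For $R\to S\to T\to\ell$ there is a cofiber sequence of algebras
\begin{equation}\label{JZ}
F(S/R)\to F(T/R)\to F(T/S).
\end{equation}

The following is a form of the description of $\TQ$ as a stabilization \cite{BM}.

\begin{lemma}\label{SPHERICAL}
Let $y\in\TQ_n(F)$. For all large $j$, the corresponding class in $\TQ_{n+j}(B^jF)$ is in the image of the Hurewicz map.
\end{lemma}

\begin{proof}
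It suffices to show that the natural map
\[\colim_j\ \overline{B^jF}[-j]\to\TQ(F)\]
is an equivalence. Both sides preserve geometric realizations, so we may take $F=\PP(V)$. We must then show that $\colim_jD_w(V[j])[-j]=0$ for $w\geq2$. This colimit is the homotopy orbits of $\colim_j(V[j])^{\otimes w}[-j]$. The transition maps in the latter are induced by the diagonal $S^1\to S^w$, so they are null after forgetting the group action.
\end{proof}

\subsection{Dyer--Lashof operations}

Set $d=2(p-1)$ if $p$ is odd and $d=1$ if $p=2$. The homotopy groups of a possibly non-unital commutative $\ell$-algebra $A$ carry natural additive operations
\[Q^i\colon\pi_nA\to\pi_{n+di}A,\qquad i\in\Z.\]
We use the following standard facts; see \cite{May}, \cite[III.1]{BMMS} and \cite{La}. Here $\iota_n$ generates $\pi_n\ell[n]$.

\begin{enumerate}
\item[(Q1)] If $x$ is represented by $\ell[n]\to A$, then $Q^ix$ is the image of a class $Q^i\iota_n\in\pi_{n+di}D_p(\ell[n])$ under $D_p(\ell[n])\to D_p(A)\to A$.
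\item[(Q2)] If $x\in\pi_nA$, then $Q^ix=0$ when $di<(p-1)n$, and $Q^ix=x^p$ when $di=(p-1)n$.
\item[(Q3)] $Q^i(xy)=\sum_{a+b=i}Q^a(x)Q^b(y)$.
\item[(Q4)] $Q^i\iota_n\neq0$ when $i\geq n\geq0$.
\item[(Q5)] The natural map $D_p(\ell[n-1])[1]\to D_p(\ell[n])$ sends $Q^i\iota_{n-1}$ to $\pm Q^i\iota_n$.
\end{enumerate}

Let $U$ be the forgetful functor from non-unital commutative $\ell$-algebras to spectra. It preserves limits and sifted colimits. We include the short proof of the next lemma, which is a case of the results of \cite{GL}.

\begin{lemma}\label{STABLE}
For each $i$ there is a natural transformation $q^i\colon U[di]\to U$ which induces $\pm Q^i$ on each homotopy group.
\end{lemma}

\begin{proof}
The free non-unital algebra $P_n$ on $\ell[n]$ corepresents $\Omega^\infty(U[-n])$. A spectrum $X$ is naturally the colimit of the spectra $\bigl(\Sigma^\infty\Omega^\infty(X[-n])\bigr)[n]$ as $n\to-\infty$. By the Yoneda lemma, the spectrum of natural transformations $U\to U$ is therefore the limit of the $U(P_n)[-n]$ along the suspension maps $U(P_{n-1})[1]\to U(P_n)$. By (Q5), after adjusting signs, the classes $Q^i\iota_n$ give an element of $\lim_n\pi_{di}(U(P_n)[-n])$. The Milnor sequence lifts it to $\pi_{di}$ of the limit.
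\end{proof}

Signs will play no role, and we suppress them.

\begin{definition}
A \emph{$Q$-module} is a graded abelian group with additive endomorphisms $Q^i$ of degree $di$, for $i\in\Z$. No relations are imposed.
\end{definition}

Lemma \ref{STABLE} has two consequences. First, the long exact sequence of a fiber sequence of non-unital algebras is a sequence of $Q$-modules.

Second, let $X_\bullet$ be a simplicial algebra. The spectrum $U|X_\bullet|$ is the colimit of the skeleta $\mathrm{sk}_s$ of the semi-simplicial spectrum $UX_\bullet$, and there are natural cofiber sequences
\begin{equation}\label{SKEL}
\mathrm{sk}_{s-1}\to\mathrm{sk}_s\to UX_s[s].
\end{equation}
The $\mathrm{sk}_s$ are not algebras. Nevertheless each $q^i$ is a map of simplicial spectra, so it acts on (\ref{SKEL}), compatibly with the maps to $U|X_\bullet|$. Thus $\pi_*|X_\bullet|=\colim_s\pi_*\mathrm{sk}_s$ as $Q$-modules, and the long exact sequences of (\ref{SKEL}) are sequences of $Q$-modules.

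\section{Nilpotence of Dyer--Lashof operations}\label{NILSEC}

Section \ref{NILALG} introduces the notion of nilpotence which is preserved by pushouts. Section \ref{BDDRES} proves a stronger property in the cases of Theorem \ref{GROWTH}. Section \ref{TAMESEC} treats the five classes of Theorem \ref{MAIN}.

\subsection{Nil algebras}\label{NILALG}

\begin{definition}
A sequence of integers $(i_1,i_2,\dots)$ is \emph{ascending} if its partial sums are not bounded above. A $Q$-module is \emph{nil} if, for each homogeneous element $x$ and each ascending sequence, one has $Q^{i_t}\cdots Q^{i_1}x=0$ for some $t$.

An algebra $F$ is \emph{nil} if $\pi_*F$ is nil. It is \emph{stably nil} if $B^jF$ is nil for some $j\geq0$.
\end{definition}

A $Q$-module which is bounded above is nil. Nil $Q$-modules are closed under shifts, submodules, quotients and filtered colimits. They are also closed under extensions, because a tail of an ascending sequence is ascending.

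\begin{lemma}\label{POWERS}
In a nil algebra, every homogeneous homotopy class of positive degree is nilpotent.
\end{lemma}

\begin{proof}
After squaring, we may assume that the class $x$ has even degree. By (Q2) there is a sequence of positive integers with $x^{p^t}=Q^{i_t}\cdots Q^{i_1}x$ for all $t$.
\end{proof}

\begin{proposition}\label{CLOSURE}
Nil algebras are closed under tensor products, geometric realizations and cofibers. In particular, if $F$ is nil then so is $BF$.
\end{proposition}

\begin{proof}
Let $F$ and $G$ be nil. As $\ell$ is a field, $\pi_*(F\otimes_\ell G)$ is additively generated by products $xy$ of homogeneous classes $x\in\pi_*F$ and $y\in\pi_*G$. Fix such a product and an ascending sequence $(i_t)$. By (Q3),
\begin{equation}\label{CARTAN}
Q^{i_t}\cdots Q^{i_1}(xy)=\sum (Q^{a_t}\cdots Q^{a_1}x)(Q^{b_t}\cdots Q^{b_1}y),
\end{equation}
where the sum is over all choices with $a_u+b_u=i_u$ for $u\leq t$. As $t$ varies, the choices for which both factors are nonzero form a rooted tree. It is finitely branching, since (Q2) bounds both $a_t$ and $b_t$ from below in terms of the earlier choices.

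If the tree were infinite, K\"onig's lemma would give an infinite path $(a_t,b_t)$. At least one of $(a_t)$ and $(b_t)$ would be ascending, which contradicts the hypothesis on $F$ or on $G$. So the tree is finite, and (\ref{CARTAN}) vanishes for large $t$.

Next let $X_\bullet$ be a simplicial object in nil algebras. By (\ref{SKEL}) and induction, each $\pi_*\mathrm{sk}_s$ is nil. Hence so is their colimit $\pi_*|X_\bullet|$. The case of cofibers now follows from (\ref{COFIB}).
\end{proof}

\begin{proposition}\label{TWOTHREE}
If two of the terms in a cofiber sequence of algebras $F'\to F\to F''$ are stably nil, then so is the third.
\end{proposition}

\begin{proof}
By Proposition \ref{CLOSURE} we may choose one $j$ which works for both given terms. In the Puppe sequence
\[B^jF'\to B^jF\to B^jF''\to B^{j+1}F'\to B^{j+1}F,\]
any three consecutive terms form a cofiber sequence. The two given terms supply two consecutive nil algebras among the first four. The algebra following them is nil by Proposition \ref{CLOSURE}, and it is a suspension of the third term.
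\end{proof}

\subsection{Bounded resolutions}\label{BDDRES}

\begin{definition}
A \emph{bounded resolution} of an algebra $F$ consists of a simplicial algebra $X_\bullet$ with $|X_\bullet|\simeq F$, together with a weak equivalence
\[\pi_*X_\bullet\to N_\bullet\]
of simplicial augmented graded-commutative $\ell$-algebras, where each $N_s$ is bounded above.
\end{definition}

\begin{proposition}\label{LOCBDD}
Suppose that $F$ has a bounded resolution. Then, for every $j\geq0$, the $Q$-module $\pi_*B^jF$ is a union of $Q$-submodules which are bounded above. In particular $B^jF$ is nil, and each of its homotopy classes is killed by $Q^i$ for all large $i$.
\end{proposition}

\begin{proof}
By (\ref{COFIB}), $BF$ is the realization of the bisimplicial algebra $([s],[t])\mapsto X_s^{\otimes t}$, and hence of its diagonal. For each $t$, the map $(\pi_*X_\bullet)^{\otimes t}\to N_\bullet^{\otimes t}$ is a weak equivalence by the K\"unneth theorem. So it induces a weak equivalence on diagonals. Each $N_s^{\otimes s}$ is bounded above, so $BF$ has a bounded resolution. It therefore suffices to treat $j=0$.

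The image $\Phi_s$ of $\pi_*\mathrm{sk}_s$ in $\pi_*F$ is a $Q$-submodule, and these exhaust $\pi_*F$. In the spectral sequence of the skeletal filtration, $\Phi_s/\Phi_{s-1}$ is, up to a shift, a subquotient of
\[E^2_{s,*}=\pi_s(\pi_*X_\bullet)\cong\pi_s(N_\bullet).\]
This is a subquotient of $N_s$. By induction, each $\Phi_s$ is bounded above.
\end{proof}

To produce bounded resolutions in case (c), we need to know that the homology of a ring in class (iii) is finite relative to a subalgebra of the dual Steenrod algebra. Let $\A$ be the Steenrod algebra. It is the increasing union of its usual finite Hopf subalgebras $\A(n)$. Let $\Gamma_n$ be the connected graded algebra dual to the coalgebra $\A\otimes_{\A(n)}\F_p$. Homology in the next lemma has coefficients in $\F_p$.

\begin{lemma}\label{FP}
Let $R\to S$ be a map between rings in class (iii). For large $n$ there is a map of algebras $\Gamma_n\to H_*R$ such that $H_*R$ and $H_*S$ are both free $\Gamma_n$-modules of finite rank.
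\end{lemma}

\begin{proof}
Choose a finite presentation of $H^*R$, and let $N_n(R)\subset H^*R$ be the $\A(n)$-submodule generated by the chosen generators. These are finite-dimensional and exhaust $H^*R$. Since $\A$ is free over $\A(n)$, the map
\begin{equation}\label{INDUCED}
\A\otimes_{\A(n)}N_n(R)\to H^*R
\end{equation}
is an isomorphism once $\A(n)$ contains the coefficients of the relations. Do the same for $S$.

For large $n$, the coproducts of the generators of $H^*R$ lie in $N_n(R)\otimes N_n(R)$. By the Cartan formula, $N_n(R)$ is then a subcoalgebra and (\ref{INDUCED}) is an isomorphism of coalgebras. Increasing $n$, we may assume the same for $S$, and also that $H^*S\to H^*R$ carries $N_n(S)$ into $N_n(R)$.

The counits of $N_n(R)$ and $N_n(S)$ now induce compatible coalgebra maps from $H^*R$ and $H^*S$ to $C=\A\otimes_{\A(n)}\F_p$. By Milnor and Moore \cite[\S4]{MM}, $\A\cong C\otimes\A(n)$ as a left $C$-comodule and right $\A(n)$-module. So (\ref{INDUCED}) gives $H^*R\cong C\otimes N_n(R)$ as a $C$-comodule, and likewise for $S$. All these groups are finite-dimensional in each degree, and dualizing gives the result.
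\end{proof}

\begin{proposition}\label{EXISTRES}
In each case of Theorem \ref{GROWTH}, the algebra $F(S/R)$ has a bounded resolution.
\end{proposition}

\begin{proof}
In case (a), use the constant simplicial algebra.

In case (b), the algebras $R\otimes_\Z\ell$ and $S\otimes_\Z\ell$ are bounded above, because $\ell$ has flat dimension one over $\Z$. The algebra $F(S/R)$ is the cofiber of $R\otimes_\Z\ell\to S\otimes_\Z\ell$. Take $X_\bullet$ as in (\ref{COFIB}) and $N_\bullet=\pi_*X_\bullet$.

In case (c), regard $F(S/R)$ as the cofiber of $R\otimes_\Sph\ell\to S\otimes_\Sph\ell$, and again take $X_\bullet$ as in (\ref{COFIB}). Put $H_R=H_*(R;\ell)$ and $H_S=H_*(S;\ell)$. Then $\pi_*X_\bullet$ is the bar construction $\mathrm{Bar}_\bullet(H_S,H_R,\ell)$.

Choose $n$ as in Lemma \ref{FP}, and put
\[M_R=H_R\otimes_{\Gamma_n}\F_p,\qquad M_S=H_S\otimes_{\Gamma_n}\F_p.\]
These are finite-dimensional $\ell$-algebras, and the augmentations factor through them for degree reasons. By freeness, the derived tensor product $H_S\otimes_{H_R}M_R$ is $M_S$. Hence $\Tor^{H_R}(H_S,\ell)\to\Tor^{M_R}(M_S,\ell)$ is an isomorphism, and we may take $N_\bullet=\mathrm{Bar}_\bullet(M_S,M_R,\ell)$.
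\end{proof}

\subsection{Tame ring spectra}\label{TAMESEC}

\begin{definition}
A commutative ring spectrum $R$ with a map to $\ell$ is \emph{tame} if $F(\ell/R)=\ell\otimes_R\ell$ is stably nil.
\end{definition}

Applying Proposition \ref{TWOTHREE} to (\ref{JZ}) with $T=\ell$ gives the following.

\begin{lemma}\label{TAME23}
Given $R\to S\to\ell$, any two of the following conditions imply the third: $R$ is tame; $S$ is tame; $F(S/R)$ is stably nil. \qed
\end{lemma}

The next lemma handles class (ii). It is modeled on Levin's results on the maps induced on $\Tor$ by high powers of the maximal ideal of a local ring \cite{Le}. Its hypothesis is a form of the proxy-smallness of Dwyer, Greenlees and Iyengar \cite{DGI}.

\begin{lemma}\label{LEVIN}
Let $R$ be a connective commutative ring spectrum such that $\pi_0R$ is local, with maximal ideal $\mathfrak m$ and residue field $k\subset\ell$. Suppose there is a perfect connective $R$-module $K$ such that $\pi_0K\neq0$ and $\pi_*K$ has finite total length over $\pi_0R$. Then $F(k/R)$ is nil.
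\end{lemma}

\begin{proof}
Let $I$ be the fiber of $R\to k$. It is a connective non-unital commutative $R$-algebra with $\pi_0I=\mathfrak m$. Put $J=I\otimes_R\ell$. There is a fiber sequence of non-unital algebras
\[J\to\ell\to F(k/R).\]
It therefore suffices to find an $N$ such that every composite of $N$ operations $Q^i$ vanishes on $\pi_*J$.

Write $D=D_p^R$, let $\mu\colon DI\to I$ be the multiplication, and let $I_t=D^tI$ be the $t$-fold iterate. Consider the tower
\[\cdots\to I_2\to I_1\to I_0=I\]
whose maps are $D^t(\mu)\colon I_{t+1}\to I_t$. Extended powers commute with base change. So by (Q1) and induction, the image of any composite of $N$ operations lies in the image of $\pi_*(I_N\otimes_R\ell)\to\pi_*J$. We show that this map is zero for large $N$.

\emph{Step 1: if $p^t>e$, then every $R$-module map $I_t\to k[e]$ becomes null on $I_{t+1}$.} By adjunction we may tensor the tower with $k$ and work with $k$-linear maps. Let $J_k=I\otimes_Rk$, so that $\pi_0J_k=\mathfrak m/\mathfrak m^2$. The multiplication $D_p^k(J_k)\to J_k$ is zero on $\pi_0$ and has connective source. It therefore factors through $\tau_{\geq1}J_k$. Hence $I_{t+1}\otimes_Rk\to I_t\otimes_Rk$ factors through $(D_p^k)^t(\tau_{\geq1}J_k)$. This module is $p^t$-connective, so it has no nonzero maps to $k[e]$.

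\emph{Step 2: every map $I\to W$, where $\pi_*W$ has finite total length, becomes null on some $I_N$.} Refining the Postnikov tower of $W$ gives a finite filtration with layers of the form $k[e]$. Let $L$ be the number of layers, and choose $t$ such that $p^t$ exceeds all the $e$ that occur. Apply Step 1 to the top layer, lift to the fiber, and repeat. After $L$ steps we find that the map is null on $I_{t+L}$.

\emph{Step 3.} Take $W=I\otimes_RK$. It is the fiber of $K\to k\otimes_RK$, and $K$ is perfect, so $\pi_*W$ has finite total length. By Nakayama's lemma there is a map $R\to K$ such that $\ell\to K\otimes_R\ell$ is nonzero, and hence split injective. The resulting map $I\to W$ becomes split injective after tensoring with $\ell$, since
\[W\otimes_R\ell\simeq J\otimes_\ell(K\otimes_R\ell).\]
By Step 2 the composite $I_N\to I\to W$ is null for some $N$. So $I_N\otimes_R\ell\to J$ is null.
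\end{proof}

\begin{proposition}\label{TAME}
Every ring $R$ in one of the classes (i)--(v) is tame, for any map $R\to\ell$.
\end{proposition}

\begin{proof}
\emph{Class (iv).} The space of maps $\Z\to\ell$ is contractible, so $R\to\ell$ is a map of $\Z$-algebras. By Propositions \ref{EXISTRES} and \ref{LOCBDD}, $F(\ell/R)$ is nil. In particular, all ordinary rings are tame.

\emph{Class (i).} We use induction on an $n$ such that $R\simeq\tau_{\leq n}R$. The case $n=0$ was just treated. Let $n\geq1$ and $R'=\tau_{\leq n-1}R$, and note that $R\to\ell$ factors through $R'$. The fiber $M$ of $R\to R'$ is a non-unital commutative $R$-algebra with homotopy concentrated in degree $n$.

The multiplication $D_p^R(M)\to M$ is null, because its source is $pn$-connective and $pn>n$. By (Q1), every $Q^i$ vanishes on $\pi_*(M\otimes_R\ell)$. The fiber sequence
\[M\otimes_R\ell\to\ell\to F(R'/R)\]
shows that $F(R'/R)$ is nil. Since $R'$ is tame by induction, so is $R$, by Lemma \ref{TAME23}.

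\emph{Class (ii).} Localizing at the kernel of $\pi_0R\to\ell$ does not change $F(\ell/R)$. So we may assume that $\pi_0R$ is local, with maximal ideal $\mathfrak m$ and residue field $k\subset\ell$. Choose homogeneous generators $x_1,\dots,x_r$ of the ideal $\mathfrak m\oplus\pi_{>0}R$, and let $K$ be the tensor product of the cofibers $R/x_a$.

Then $K$ is perfect and connective, and $\pi_0K=k$. The $\pi_*R$-module $\pi_*K$ is finitely generated and is killed by each $x_a^2$, so it has finite total length. By Lemma \ref{LEVIN}, $F(k/R)$ is nil. Since $k$ is tame, so is $R$.

\emph{Class (iii).} The ring $\pi_0R/p=H_0(R;\F_p)$ is finite, so its image in $\ell$ is a finite field $k$. This field is itself in class (iii). By Propositions \ref{EXISTRES} and \ref{LOCBDD}, $F(k/R)$ is nil. Since $k$ is tame, so is $R$.

\emph{Class (v).} We first treat the sphere. The algebra $F(\F_p/\Sph)$ is the base change to $\ell$ of $\F_p\otimes_\Sph\F_p$, augmented by its multiplication. So
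\[BF(\F_p/\Sph)\simeq\THH(\F_p)\otimes_{\F_p}\ell.\]
By B\"okstedt's theorem (see \cite[IV.4]{NS}), the homotopy ring of this algebra is $\ell[u]$ with $|u|=2$. Hence $B^2F(\F_p/\Sph)$ has homotopy only in degrees $0$ and $3$, and is nil. Since $\F_p$ is tame, so is $\Sph$.

For a general $R$ in class (v), the algebra $F(R/\Sph)=R\otimes_\Sph\ell$ is bounded above, and hence nil. So $R$ is tame by Lemma \ref{TAME23}.
\end{proof}

\section{From nilpotence to homology}\label{HOMSEC}

We now show that vanishing of operations forces the existence of homology classes. No connectivity or finiteness hypothesis is needed in this section.

\subsection{A top homology class is not nilpotent}

The map $\psi$ in the next proof is the analogue of the map underlying Turner's character map \cite[\S2]{Tu2}.

\begin{proposition}\label{TOP}
If $F$ is a stably nil algebra and $\TQ(F)$ is bounded above, then $\TQ(F)=0$.
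\end{proposition}

\begin{proof}
Suppose instead that $n$ is the largest degree with $\TQ_n(F)\neq0$. By Proposition \ref{CLOSURE} and Lemma \ref{SPHERICAL}, we can choose $j$ so that:
\begin{itemize}
\item $G=B^jF$ is nil;
\item $m=n+j$ is even and positive;
\item there is a class $x\in\pi_m\bar G$ with $h(x)\neq0$.
\end{itemize}
Note that $\TQ_e(G)=0$ for $e>m$.

Let $P=\PP(\ell[m])$. Since $D_w(\ell[m])$ is $wm$-connective, $\tau_{\leq m}P$ is the trivial extension $\ell\oplus\ell[m]$. A linear functional on $\TQ_m(G)$ which takes the value $1$ on $h(x)$ therefore defines a map of algebras $G\to\tau_{\leq m}P$ sending $x$ to $\iota_m$.

For $e>m$, the map $\tau_{\leq e}P\to\tau_{\leq e-1}P$ is a square-zero extension of commutative $\ell$-algebras by $(\pi_eP)[e]$, by \cite[Cor.~7.4.1.28]{HA}. The module $\pi_eP$ is restricted from $\pi_0P=\ell$. So the obstruction to lifting a map of algebras $G\to\tau_{\leq e-1}P$ lies in
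\[\pi_0\Map_G\bigl(L_{G/\ell},(\pi_eP)[e+1]\bigr)\cong\Hom_\ell\bigl(\TQ_{e+1}(G),\pi_eP\bigr)=0.\]
Passing to the limit, we obtain $\psi\colon G\to P$ with $\psi(x)=\iota_m$.

As $m$ is even, $\iota_m^w$ generates $\pi_{wm}D_w(\ell[m])\cong\ell$ for each $w$. So $x$ is not nilpotent, which contradicts Lemma \ref{POWERS}.
\end{proof}

\subsection{Relations give homology classes}

Let $i\geq m\geq1$ and put $r=m+di$. Define $C(m,i)$ to be the cofiber of the map $\PP(\ell[r])\to\PP(\ell[m])$ representing $Q^i\iota_m$. This class has zero Hurewicz image, so
\[\TQ(C(m,i))\simeq\ell[m]\oplus\ell[r+1].\]
Projection to the first summand classifies a map $\rho\colon C(m,i)\to\ell\oplus\ell[m]$.

\begin{lemma}\label{WEIGHT}
Suppose that $p=2$ or that $m$ is odd. Then $\rho$ is injective on $\TQ_{r+1}$.
\end{lemma}

\begin{proof}
We use algebras in $\ell$-modules with an additional nonnegative grading, called weight. Forgetting weights by taking the direct sum commutes with free algebras, cofibers and $\TQ$. Give $\iota_m$ weight $1$, so that $E=D_p(\ell[m])$ has weight $p$.

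Let $C'$ be the cofiber of the map $\PP(E)\to\PP(\ell[m])$ induced by the inclusion of $E$. Then $\TQ(C')\simeq\ell[m]\oplus E[1]$, and $\rho$ factors as
\[C(m,i)\to C'\to\ell\oplus\ell[m].\]
In weight $p$, the first map induces on $\TQ$ the suspension of $Q^i\iota_m\colon\ell[r]\to E$. This is injective on homotopy by (Q4).

We claim that the second map is an equivalence in weights at most $p$. This is clear in weights $0$ and $1$. In weight $w$ with $1<w<p$, the algebra $C'$ is $D_w(\ell[m])$. This vanishes, because $w!$ is invertible and $\Sigma_w$ acts on $\ell[m]^{\otimes w}$ by the sign character. In weight $p$, the algebra $C'$ is the cofiber of the identity of $E$. This proves the claim.

Finally, $\TQ$ of an algebra is the realization of the simplicial module obtained by repeatedly applying the free non-unital algebra functor to its augmentation ideal. When that ideal has positive weights, the part of $\TQ$ in weights at most $p$ thus depends only on the part of the algebra in weights at most $p$. So the second map induces an equivalence on $\TQ$ in weight $p$.
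\end{proof}

\begin{proposition}\label{DIM}
Let $F$ be an algebra such that, for every $j\geq0$, each class in $\pi_*B^jF$ is killed by $Q^i$ for all large $i$. Then either $\TQ(F)=0$, or $\dim_\ell\TQ_n(F)\to\infty$ as $n\to\infty$.
\end{proposition}

\begin{proof}
We first prove the following statement.

\begin{itemize}
\item[$(*)$] Suppose $\TQ_*(F)$ contains $s$ linearly independent homogeneous classes whose degrees are all congruent to $c$ modulo $d$. Then $\dim_\ell\TQ_{r+1}(F)\geq s$ for all large $r\equiv c\pmod d$.
\end{itemize}

Both the hypothesis on $F$ and the statement $(*)$ are compatible with replacing $F$ by $B^jF$. By Lemma \ref{SPHERICAL}, we may therefore assume that the given classes are $h(x_1),\dots,h(x_s)$, with $x_a\in\pi_{m_a}\bar F$ and $m_a\geq1$. If $p$ is odd then $d$ is even, so the $m_a$ all have the same parity, and we may arrange that they are odd.

Choose linear functionals on $\TQ_*(F)$ dual to the classes $h(x_a)$. They define maps of algebras
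\[g_b\colon F\to\ell\oplus\ell[m_b],\qquad 1\leq b\leq s,\]
with $g_b(x_b)=\iota_{m_b}$ and $g_b(x_a)=0$ for $a\neq b$.

Let $r\equiv c\pmod d$ be large, and put $i_a=(r-m_a)/d$. Then $i_a\geq m_a$ and $Q^{i_a}x_a=0$ for every $a$. So the map $\PP(\ell[m_a])\to F$ representing $x_a$ extends to
\[f_a\colon C(m_a,i_a)\to F.\]
The homotopy class of $g_bf_a$ is determined by a functional on $\TQ_{m_b}(C(m_a,i_a))$. Since $r+1>m_b$, it is determined by the value $g_b(x_a)$. Hence $g_bf_a$ is null for $a\neq b$, and is $\rho$ for $a=b$.

Let $z_a\in\TQ_{r+1}(F)$ be the image under $f_a$ of the top homology class of $C(m_a,i_a)$. Then $g_b$ sends $z_a$ to zero if $a\neq b$. It sends $z_b$ to a nonzero class, by Lemma \ref{WEIGHT}. So the $z_a$ are linearly independent, which proves $(*)$.

Now suppose $\TQ_c(F)\neq0$. By $(*)$ with $s=1$, the homology is nonzero in all large degrees congruent to $c+1$. Repeating this $d$ times, we see that each residue class modulo $d$ contains infinitely many degrees with nonzero homology. So $(*)$ applies to every residue class and every $s$, and the result follows.
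\end{proof}

\section{Proofs of the main results}\label{PROOFS}

\subsection{Proofs of Theorems \ref{MAIN}, \ref{GROWTH} and \ref{NILP}}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Both $R$ and $S$ are tame, by Proposition \ref{TAME}. So $F(S/R)$ is stably nil, by Lemma \ref{TAME23}. Now apply Proposition \ref{TOP} and (\ref{BC}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{GROWTH}]
By Proposition \ref{EXISTRES}, $F(S/R)$ has a bounded resolution. By Proposition \ref{LOCBDD} it satisfies the hypothesis of Proposition \ref{DIM}, and (\ref{BC}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NILP}]
The two preceding proofs, together with Proposition \ref{CLOSURE}, show that $B^jF(S/R)$ is nil for the stated values of $j$. Apply Lemma \ref{POWERS}.
\end{proof}

\subsection{Proofs of Theorems \ref{ETALE} and \ref{SERRE}}

\begin{proof}[Proof of Theorem \ref{ETALE}]
Since $L=L_{S/R}$ is perfect, $L\otimes_S\ell$ is bounded above. It is therefore zero, by Theorem \ref{MAIN} or Theorem \ref{GROWTH}. If the localization $L_{\mathfrak q}$ were nonzero, its lowest homotopy group would be finitely generated, and Nakayama's lemma would give $L\otimes_S\ell\neq0$. So $L_{\mathfrak q}=0$. As $L$ is compact, $L[1/f]=0$ for some $f\notin\mathfrak q$.

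Finally, a map of connective commutative ring spectra which is finitely presented on $\pi_0$ and has vanishing cotangent complex is \'etale \cite[Lemma B.1.3.3]{SAG}. Apply this to $R\to S[1/f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SERRE}]
The ring $\pi_0A$ is nonzero and finitely generated, so some prime is not invertible in it. Let $p$ be any such prime, and let $\mathfrak q$ be a maximal ideal containing $p$. We must show that $A$ is in none of the classes (i), (ii), (iii). Suppose that it is in one of them.

Since $\Sph$ is in class (v), Theorem \ref{ETALE} gives an $f\notin\mathfrak q$ such that $A'=A[1/f]$ is \'etale over $\Sph$. Thus
\[\pi_*A'\cong\pi_0A'\otimes_\Z\pi_*\Sph,\]
where $\pi_0A'$ is flat over $\Z$ and $\pi_0A'/p\neq0$.

Infinitely many stable stems contain $p$-torsion \cite{Ad}, so $\pi_*A'$ is not bounded above. This rules out class (i).

By Nishida's theorem \cite{Ni}, every homogeneous element of positive degree in $\pi_*A'$ is nilpotent. A Noetherian nonnegatively graded ring with this property is bounded above. This rules out class (ii).

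In class (iii), $H_*(A;\F_p)$ is finite in each degree, and multiplication by $f$ is an endomorphism of it as a comodule over the dual Steenrod algebra. By Fitting's lemma, its localization $H_*(A';\F_p)$ splits off as a comodule. By flatness this localization is $\pi_0A'/p$, which is nonzero and concentrated in degree $0$. So the trivial module $\F_p$ is a direct summand of $H^*(A;\F_p)$, and is finitely presented over $\A$. This is impossible, because $\A$ is not a finitely generated algebra.
\end{proof}

\end{document}
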